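\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\colon}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
By a theorem of Gromov and Eliashberg, a diffeomorphism which is a uniform
limit of symplectic maps is itself symplectic. We give a short proof which uses
only calculus, Brouwer's fixed point theorem and the degree of a map. The
rigidity comes from one observation: when the base point of a generating
function runs along a loop, the gradient equation in the auxiliary variables
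has a periodic solution, and the function has the same value at both ends of
this solution.
\end{abstract}

\title[Gromov-Eliashberg by Brouwer's theorem]
{The Gromov-Eliashberg theorem by Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{E87} and~\cite{Gr86}, Y.~Eliashberg and M.~Gromov show that being
symplectic, which is a condition on derivatives, passes to $C^0$ limits.
Eliashberg's argument studies wave fronts and Gromov's relies on holomorphic
curves. Several other proofs have been found since. The usual one, due to
Ekeland and Hofer (\cite{EH89}, see also~\cite[\S 2.2]{HZ94}), starts from a
symplectic capacity or from the nonsqueezing theorem. Capacities can be built in
finite dimension, from cohomological minimax values of generating functions, as
in Viterbo's work~\cite{V92}. The proofs in~\cite{Hu09,CV11} go through the
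$C^0$ rigidity of the Poisson bracket, the one in~\cite{J23} through the
energy-capacity inequality, and the one in~\cite{G13} through the involutivity
of the microsupport of a sheaf. Each of these arguments rests on a substantial
theorem of symplectic topology or of sheaf theory.

This paper shows that such a theorem is not needed. We use no holomorphic curve,
no capacity, no minimax or other critical point theory, and no sheaf. Nor do we
have to smooth the given maps or to extend them to Hamiltonian isotopies.

\smallskip

Here is the statement, in the local $C^1$ form of~\cite[Thm.~1.1]{G13}. The
version for symplectic manifolds follows by taking Darboux charts. Let
$E=\R^n\times\R^n$, with coordinates $(q,p)$, Euclidean norm $|\cdot|$ and
symplectic form $\omega=dp\wedge dq=\sum_i dp_i\wedge dq_i$. We write $B_r$ for
the open ball of radius $r$ about the origin and $Df$ for the Jacobian matrix of
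a map $f$. A $C^1$ map $f$ is \emph{symplectic} if $f^*\omega=\omega$; it is not
required to be injective.

\begin{theorem}[Gromov-Eliashberg]\label{thm:GE}
Consider $C^1$ maps $\varphi_k$, $k\in\N$, and $\varphi_\infty$ from a ball
$B_R$ to $E$ such that
\begin{itemize}
\item[(i)] every $\varphi_k$ is symplectic,
\item[(ii)] $\varphi_k$ converges to $\varphi_\infty$ uniformly on $B_R$,
\item[(iii)] $D\varphi_\infty(x)$ is invertible at every $x\in B_R$.
\end{itemize}
Then $\varphi_\infty$ is symplectic.
\end{theorem}

\subsection*{Main ingredients of the proof}
We quote two results from topology (see~\cite[Ch.~1]{D85}). The first is
Brouwer's theorem: a continuous map of a closed Euclidean ball into itself has a
fixed point. The second is the homotopy invariance of the degree, recalled in
Section~\ref{sec:degree}. It serves only to show that the $\varphi_k$ are
injective near a given point and that their images contain a fixed ball.

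The main step is Proposition~\ref{prop:loop}. It says that a $1$-form whose
graph is approximated by means of a generating function has small integrals
along loops. Statements of this kind are known. Laudenbach and
Sikorav~\cite{LS94} study limits of Lagrangian embeddings, and
Viterbo~\cite[\S 2]{V06}, who credits the smooth case to Sikorav, proves that a
$1$-form on a closed manifold is closed if its graph is a limit of exact
Lagrangian submanifolds. He too tests the form on loops, and he concludes with a
theorem of Gromov obtained from holomorphic curves. For generating functions
quadratic at infinity one could use instead the minimax graph selector of
Sikorav and Chaperon~\cite{C91}. What is new here, as far as we know, is that a
periodic solution of an ordinary differential equation replaces these tools.

The other ingredients are borrowed. Our generating function is given by
Chaperon's method of broken geodesics~\cite{C84}. The conjugation of a compactly
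supported Hamiltonian flow by the $\varphi_k$ appears for instance
in~\cite{J23}. Rescaling at a point and taking the product with the identity of
$\R^2$ are standard steps in the proof by capacities~\cite[\S 2.2]{HZ94}.

\subsection*{Idea of the proof}
After rescaling, the limit is a linear map $A$. Let $\psi^t$ be a Hamiltonian
flow supported near the origin. The maps $\varphi_k\psi^t\varphi_k^{-1}$,
extended by the identity, are defined everywhere and converge uniformly to
$h=A\psi^tA^{-1}$. For small $t$ the graph of $h$ is described by a $1$-form
$\alpha$, and $h$ is symplectic exactly when $\alpha$ is closed.

The graph of $\varphi_k\psi^t\varphi_k^{-1}$ is described by a generating
function $S(x,\xi)$. Thus, for large $k$, $\partial_xS$ is close to $\alpha(x)$
wherever $\partial_\xi S$ is small. Suppose that $\alpha$ has a positive
integral along a loop $\gamma$. We move $x$ along $\gamma$ and let $\xi$ follow
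the gradient of $S$ at high speed. Then $S$ is larger at the end of the loop
than at the start, whatever the initial value of $\xi$. But by Brouwer's theorem
some initial value comes back to itself, a contradiction. So $h$ is symplectic,
and a suitable choice of $\psi^t$ shows that $A$ is symplectic.

Section~\ref{sec:periodic} contains the new argument.
Sections~\ref{sec:genfun} and~\ref{sec:degree} give, with proofs, what we need
about generating functions and the degree. The theorem is proved in
Section~\ref{sec:GET}.

\section{Periodic solutions}\label{sec:periodic}

The following lemma is classical.

\begin{lemma}\label{lem:periodic}
Let $L$ be an invertible real symmetric $m\times m$ matrix and let
$b\cl[0,1]\times\R^m\to\R^m$ be a bounded $C^1$ map. Then the equation
$\dot\xi=L\xi+b(t,\xi)$ has a solution on $[0,1]$ with $\xi(1)=\xi(0)$.
\end{lemma}
\begin{proof}
Since $b$ is bounded and $C^1$, the solution with $\xi(0)=\eta$ exists on
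$[0,1]$ and depends continuously on $\eta$. It satisfies
$$
\xi(1)=e^L\eta+\beta(\eta),\qquad\text{where}\quad
\beta(\eta)=\int_0^1e^{(1-t)L}\,b(t,\xi(t))\,dt .
$$
The map $\beta$ is continuous and bounded. The eigenvalues of $L$ are real and
nonzero, so $I-e^L$ is invertible. The map $(I-e^L)^{-1}\beta$ sends $\R^m$ into
a closed ball and has a fixed point $\eta$ by Brouwer's theorem. For this
$\eta$ we have $\xi(1)=\eta$.
\end{proof}

We identify $1$-forms on $\R^d$ with maps $\R^d\to\R^d$. We say that a $C^2$
function $S(x,\xi)$ on $\R^d\times\R^m$ is \emph{admissible} if there is an
invertible symmetric matrix $L$ such that $\partial_\xi S(x,\xi)-L\xi$ is
bounded on $X\times\R^m$ for every compact set $X\subset\R^d$.

\begin{proposition}\label{prop:loop}
Let $S$ be admissible, let $\alpha$ be a continuous $1$-form on $\R^d$ and let
$\delta,C\geq0$. We assume that, for all $(x,\xi)$,
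\begin{equation}\label{eq:approx}
|\partial_xS(x,\xi)-\alpha(x)|\leq\delta+C\,|\partial_\xi S(x,\xi)| .
\end{equation}
Then $\int_\gamma\alpha\leq\delta\,\mathrm{length}(\gamma)$ for every smooth
loop $\gamma\cl[0,1]\to\R^d$.
\end{proposition}

The point is that $m$, $L$ and $C$ do not appear in the conclusion.

\begin{proof}
Let $\lambda>0$. By Lemma~\ref{lem:periodic}, applied with the matrix
$\lambda L$, the equation $\dot\xi=\lambda\,\partial_\xi S(\gamma(t),\xi)$ has a
solution with $\xi(1)=\xi(0)$. Along this solution~\eqref{eq:approx} gives
\begin{align*}
\frac{d}{dt}S(\gamma(t),\xi(t))
&=\partial_xS\cdot\dot\gamma+\lambda|\partial_\xi S|^2\\
&\geq\alpha(\gamma)\cdot\dot\gamma-\delta|\dot\gamma|
   -C|\partial_\xi S|\,|\dot\gamma|+\lambda|\partial_\xi S|^2\\
&\geq\alpha(\gamma)\cdot\dot\gamma-\delta|\dot\gamma|
   -\frac{C^2}{4\lambda}|\dot\gamma|^2 .
\end{align*}
The integral of the left hand side over $[0,1]$ is zero. Hence
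$$
\int_\gamma\alpha\leq\delta\,\mathrm{length}(\gamma)
 +\frac{C^2}{4\lambda}\int_0^1|\dot\gamma|^2\,dt ,
$$
and we let $\lambda\to\infty$.
\end{proof}

\section{Generating functions}\label{sec:genfun}

\begin{definition}
A $C^1$ map $g\cl E\to E$ is \emph{small} if it is the identity outside a
compact set and $Dg-I$ has operator norm at most $1/2$ everywhere.
\end{definition}

A small map $g$ is $2$-Lipschitz. Let us write $g(q,p)=(Q,P)$. The map
$\kappa\cl(q,p)\mapsto(q,P)$ is also small, so it is a $C^1$ diffeomorphism of
$E$ by the contraction principle and the inverse function theorem. We can thus
regard $p$ and $Q$ as $C^1$ functions of $(q,P)$ and define a compactly
supported $C^1$ form on $E$ by
$$
\alpha_g=(p-P)\cdot dq+(Q-q)\cdot dP .
$$
In other words, for any two points $(q,p)$ and $(Q,P)$ of $E$,
\begin{equation}\label{eq:graph}
g(q,p)=(Q,P)\quad\Longleftrightarrow\quad\alpha_g(q,P)=(p-P,\,Q-q).
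\end{equation}
We have
$d\alpha_g=dp\wedge dq-dP\wedge dQ=(\kappa^{-1})^*(\omega-g^*\omega)$.
Therefore
\begin{equation}\label{eq:closed}
\text{$g$ is symplectic if and only if $\alpha_g$ is closed.}
\end{equation}

An iterate $g^N$ need not be small, but its graph has a similar description with
auxiliary variables. This is the construction of~\cite{C84}.

\begin{lemma}\label{lem:broken}
Let $g$ be a small symplectic map and let $N\geq2$. There is an admissible
function $S$ on $E\times\R^{2n(N-1)}$ with the following property. For every
$(x,\xi)$ there are points $z=(q,p)$ and $w=(Q,P)$ of $E$ such that $x=(q,P)$
and, at $(x,\xi)$,
$$
\partial_xS=(p-P,\,Q-q),\qquad |w-g^N(z)|\leq2^N|\partial_\xi S| .
$$
\end{lemma}
\begin{proof}
(i) By~\eqref{eq:closed} we have $\alpha_g=dF$ for a $C^2$ function $F$ with
bounded gradient. We take variables $(q_j,P_j)\in E$, $j=1,\dots,N$, with
indices read modulo $N$, and we set
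\begin{gather*}
x=(q_1,P_N),\qquad \xi=(q_2,\dots,q_N,P_1,\dots,P_{N-1}),\\
S(x,\xi)=\sum_{j=1}^NF(q_j,P_j)+\sum_{j=1}^NP_j\cdot(q_j-q_{j+1}) .
\end{gather*}
The first sum has bounded gradient. The second is a quadratic form in $(x,\xi)$,
so its gradient in $\xi$ is $L\xi+Mx$ for some matrices $L,M$ with $L$
symmetric. The components of $L\xi$ are $q_j-q_{j+1}$ and $P_{j+1}-P_j$ for
$1\leq j<N$, evaluated with $q_1=P_N=0$. They all vanish only if $\xi=0$. Hence
$L$ is invertible and $S$ is admissible.

\medskip\noindent
(ii) Given $(x,\xi)$, we define $p_j$ and $Q_j$ by
$\alpha_g(q_j,P_j)=(p_j-P_j,\,Q_j-q_j)$ and we set $z_j=(q_j,p_j)$,
$w_j=(Q_j,P_j)$. Then $w_j=g(z_j)$ by~\eqref{eq:graph}, and
$$
\partial_{q_j}S=p_j-P_{j-1},\qquad\partial_{P_j}S=Q_j-q_{j+1}.
$$
It follows that $\partial_xS=(p_1-P_N,\,Q_N-q_1)$ and that
$|z_{j+1}-w_j|\leq|\partial_\xi S|$ for $1\leq j<N$.

Let $e_j=|w_j-g^j(z_1)|$. We have $e_1=0$ and, since $g$ is $2$-Lipschitz,
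$$
e_{j+1}\leq2\,|z_{j+1}-g^j(z_1)|\leq2\,|\partial_\xi S|+2e_j
\qquad(1\leq j<N).
$$
By induction $e_N\leq(2^N-2)|\partial_\xi S|$. We take $z=z_1$ and $w=w_N$.
\end{proof}

We can now prove a global case of the theorem.

\begin{proposition}\label{prop:global}
Let $h$ be a small map. We assume that for every $\varepsilon>0$ there are a
small symplectic map $g$ and an integer $N\geq2$ such that
$|g^N-h|\leq\varepsilon$ on $E$. Then $h$ is symplectic.
\end{proposition}
\begin{proof}
The form $\alpha_h$ is Lipschitz; let $c-1$ be a Lipschitz constant for it. For
fixed $z=(q,p)$, the map sending $w=(Q,P)$ to $(p-P,\,Q-q)-\alpha_h(q,P)$ is
$c$-Lipschitz. By~\eqref{eq:graph} it vanishes at $w=h(z)$, so its norm at any
$w$ is at most $c\,|w-h(z)|$.

Given $\varepsilon$, we choose $g,N$ as in the statement and $S$ as in
Lemma~\ref{lem:broken}. For any $(x,\xi)$, with the points $z,w$ of that lemma,
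we obtain
$$
|\partial_xS-\alpha_h(x)|\leq c\,|w-h(z)|
\leq c\,\varepsilon+2^Nc\,|\partial_\xi S| .
$$
By Proposition~\ref{prop:loop} we have
$\int_\gamma\alpha_h\leq c\,\varepsilon\,\mathrm{length}(\gamma)$ for every
smooth loop $\gamma$. Since $c$ depends only on $h$, this gives
$\int_\gamma\alpha_h\leq0$, and reversing $\gamma$ gives
$\int_\gamma\alpha_h=0$. Thus $\alpha_h$ is closed and we conclude
by~\eqref{eq:closed}.
\end{proof}

\section{Degree and injectivity}\label{sec:degree}

Let $B$ be an open ball, $u\cl\ol B\to E$ a continuous map and
$y\notin u(\partial B)$. The degree $\deg(u,B,y)$ is an integer which does not
change under homotopies of $u$ that avoid $y$ on $\partial B$. If $u$ is $C^1$
and $y$ is a regular value, it is the sum of the signs of $\det Du$ at the
points of $u^{-1}(y)$.

\begin{lemma}\label{lem:degree}
Let $u$ be a $C^1$ map from a neighborhood of $\ol{B_4}$ to $E$. We assume that
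$Du(z)$ is invertible and $|u(z)-z|<1$ for all $z\in\ol{B_4}$. Then $u$ is
injective on $B_2$ and $u(B_2)\supset B_1$.
\end{lemma}
\begin{proof}
Let $y\in B_3$. The linear homotopy from $u$ to the identity avoids $y$ on
$\partial B_4$, so $\deg(u,B_4,y)=1$. Since $\det Du$ has constant sign, $y$ has
exactly one preimage in $B_4$. Injectivity follows because $u(B_2)\subset B_3$.
If $y\in B_1$, its preimage lies in $B_2$.
\end{proof}

\section{Proof of the Gromov-Eliashberg theorem}\label{sec:GET}

We fix $x_0\in B_R$ and set $A_0=D\varphi_\infty(x_0)$. We have to prove that
$\omega(A_0v,A_0v')=\omega(v,v')$ for all $v,v'\in E$.

\subsection{}
We choose positive numbers $r_k\to0$ with $|x_0|+4r_k<R$. Passing to a
subsequence of the $\varphi_k$, we may assume that
$|\varphi_k-\varphi_\infty|\leq r_k^2$ on $B_R$. Then the symplectic maps
$$
z\mapsto\frac{\varphi_k(x_0+r_kz)-\varphi_\infty(x_0)}{r_k}
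$$
converge to $A_0$ uniformly for $|z|\leq4$. Let $f_k$ be the product of this map
with the identity of $\R^2$, and let $A=A_0\times\id_{\R^2}$.

From now on we work in $E'=E\oplus\R^2$, the standard symplectic space of
dimension $2n+2$. The notations $\omega$ and $B_r$ and the results of
Sections~\ref{sec:genfun} and~\ref{sec:degree} are used in $E'$. The $f_k$ are
symplectic on a neighborhood of $\ol{B_4}$ and
$\varepsilon_k=\sup_{\ol{B_4}}|f_k-A|$ tends to $0$. After discarding finitely
many $k$ we can apply Lemma~\ref{lem:degree} to $A^{-1}f_k$. Hence $f_k$
restricts to a $C^1$ diffeomorphism from $B_2$ to an open set $U_k$ which
contains $A(B_1)$.

\subsection{}
Let $H$ be a smooth function on $E'$ with compact support $K\subset B_1$. Let
$\psi^t$ be its Hamiltonian flow, that is, the flow of the vector field $X$ with
$\omega(X,\cdot)=dH$. We set
$$
h^t=A\circ\psi^t\circ A^{-1},\qquad
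g_k^t=\begin{cases}
f_k\circ\psi^t\circ(f_k|_{B_2})^{-1}&\text{on $U_k$,}\\
\id&\text{on $E'\setminus f_k(K)$.}
\end{cases}
$$
The two formulas for $g_k^t$ agree where both apply. For each $k$, the $g_k^t$
form a one-parameter group of symplectic $C^1$ maps of $E'$. They are the
identity outside the compact set $f_k(K)$, and $Dg_k^t(y)$ is continuous in
$(t,y)$. Hence $g_k^t$ is small when $t$ is close enough to $0$, depending on
$k$. In the same way $h^t$ is small for $t$ close to $0$.

We fix $t>0$ such that $h=h^t$ is small. For each $k$ we can write
$g_k^t=(g_k^{t/N})^N$ with $N\geq2$ so large that $g_k^{t/N}$ is small.

\subsection{}
Let us check that $|g_k^t-h|\leq3\varepsilon_k$ on $E'$. If $y\notin U_k$, then
$y\notin A(B_1)$ and both maps fix $y$. If $y=f_k(z)$ with $z\in B_2$, we use
that $A\psi^t(z)=h(Az)$ and that $h$ is $2$-Lipschitz:
$$
|g_k^t(y)-h(y)|\leq|f_k(\psi^t(z))-A\psi^t(z)|+|h(Az)-h(f_k(z))|
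\leq3\varepsilon_k .
$$
By Proposition~\ref{prop:global} the map $h$ is symplectic. Equivalently,
$\psi^t$ preserves the constant $2$-form $\sigma=A^*\omega$. We have shown that
for every $H$ as above this holds for some $t>0$.

\subsection{}
Let $v,v'\in E$. We choose $e,e'\in\R^2$ with $\omega(e,e')=1$, we set $a=v+e$
and we take $H$ equal to $\frac12\omega(a,z)^2$ near $0$. Then
$X(z)=\omega(a,z)\,a$ near $0$. So $\psi^t$ fixes $0$ and $T=D\psi^t(0)$ is
given by $Tz=z+t\,\omega(a,z)\,a$. In particular
$$
Te'=e'+ta,\qquad Tv'=v'+t\,\omega(v,v')\,a .
$$
Since $A=A_0\times\id_{\R^2}$, we have $\sigma(e',v')=0$, $\sigma(e',a)=-1$ and
$\sigma(a,v')=\omega(A_0v,A_0v')$. As $T$ preserves $\sigma$, we obtain
$$
0=\sigma(e',v')=\sigma(Te',Tv')
=t\,\bigl(\omega(A_0v,A_0v')-\omega(v,v')\bigr).
$$
Since $t>0$, this proves Theorem~\ref{thm:GE}. \qed

\begin{remark}
We have not used that $\varphi_\infty$ is $C^1$. The proof shows that a uniform
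limit of symplectic $C^1$ maps has a symplectic differential at every point
where this differential exists and is invertible.
\end{remark}

\end{document}
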